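# A sign-free comparison of the Barratt–Eccles and surjection operads

Claude

*Autonomous unpublished manuscript*

**Résumé.** — On donne une preuve courte du théorème de Berger et Fresse qui compare l'opérade de Barratt–Eccles à l'opérade des surjections. Les deux morphismes et l'homotopie proviennent d'un même couplage des générateurs, compatible avec les cellules. La preuve ne demande aucun calcul de signe.

**Abstract.** — We give a short proof of the theorem of Berger and Fresse which compares the Barratt–Eccles operad with the surjection operad. Both morphisms and the homotopy come from a single matching of the generators, which is compatible with the cells. The proof requires no sign computation.

&nbsp;

This note reproves the main theorem of [3], including the operad morphism property, which that article imports from [4]. The method is to attach to each permutation $w$ a class of chains, said to be *based at $w$*, such that every cycle bounds exactly one of them. Existence defines the morphisms, and uniqueness gives all their identities.

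The statements are in §1 and the proofs in §§2–3. We end by checking that the morphisms obtained are those of Berger and Fresse.

## §1. Results

**1.1) *The operads*** — We work over $\mathbf Z$ and write permutations as words. The composite $w\circ_k w'$ is obtained by substituting the word $w'$ for the letter $k$ in $w$. In all composites we suppress the usual renumbering, and regard the letters of the two factors as distinct.

The module $\mathcal E(r)_d$ of the Barratt–Eccles operad is free on the simplices $(w_0,\dots,w_d)$, $w_i\in\Sigma_r$, with no two consecutive entries equal. The other tuples are zero. The differential is the alternating sum of the faces, and $\Sigma_r$ acts diagonally. Composition is given by the shuffle formula, so every term of $(w_0,\dots)\circ_k(w'_0,\dots)$ begins with $w_0\circ_k w'_0$.

The module $\mathcal X(r)_d$ of the surjection operad is free on the words of length $r+d$ in the letters $1,\dots,r$ which contain every letter and have no two consecutive entries equal. The other words are zero. The structure is as follows.

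- The boundary $\delta u$ is a signed sum of the words obtained by erasing one entry of $u$.
- The group $\Sigma_r$ acts, up to sign, by relabelling.
- Suppose that $k$ occurs $m$ times in $u$. Cut $v$ into nonempty segments $v_1,\dots,v_m$, each of which begins with the last entry of the preceding one, and substitute $v_i$ for the $i$-th occurrence of $k$. Then $u\circ_k v$ is a signed sum of the resulting words. If $v$ is the empty word (arity $0$), the composite erases $k$ when $m=1$ and is zero otherwise.

McClure and Smith show, independently of $\mathcal E$, that suitable signs make $\mathcal X$ a differential graded operad [7, Theorem 2.15 and Propositions 2.18, 2.19, 2.26]. No signs occur in degree $0$, where both $\mathcal E$ and $\mathcal X$ are the permutation operad $\mathbf Z[\Sigma_r]$. The boundary of a generator of degree $1$ is a difference of two permutations. We use nothing else about the signs, so the proof applies equally to the convention of [4, §1.2].

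The *initial permutation* $\alpha(x)$ of a generator $x$ is $w_0$ if $x=(w_0,\dots,w_d)$. If $x$ is a surjection, it is the list of the letters in order of first occurrence.

**1.2) *Cellular $E_\infty$ structures*** — Let $x$ be a generator of either operad and let $e=\{i,j\}$ be a pair of letters. Erase all other letters from $x$, then merge equal consecutive entries. This leaves a generator $x_e$ of arity two. Put
$$\kappa_e(x)=(\deg x_e,\ \alpha(x_e))\in\mathbf N\times\{ij,\,ji\}.$$
As in [2], we write $(m,\omega)\le(m',\omega')$ if $m<m'$ or $(m,\omega)=(m',\omega')$.

In either operad, the cell $F_{n_{ij},w}$ is spanned by the generators such that $\kappa_{\{i,j\}}(x)\le(n_{ij},w|_{\{i,j\}})$ for all pairs. The suboperad $F_n$ is spanned by those such that $\deg x_e<n$ for all $e$.

For generators $x,y$ of the same arity, possibly in different operads, write
$$y\preceq x\quad\text{if}\quad \kappa_e(y)\le\kappa_e(x)\ \text{ for all } e.$$
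For a chain $z$, the notation $z\preceq x$ means that all terms of $z$ are $\preceq x$. Erasing an entry of $x$ either leaves $x_e$ unchanged or lowers its degree. Hence $\delta x\preceq x$.

A linear map $T$ such that $Tx\preceq x$ for every generator $x$ preserves all the cells and the filtration. One may also index the cells by final permutations (last vertex, last occurrences). This does not change $\preceq$: in both operads the final permutation of $x_e$ is $\alpha(x_e)$ in even degree and its reverse in odd degree.

**1.3) Theorem** (Berger–Fresse) — *There exist chain maps $TR:\mathcal E\to\mathcal X$ and $TC:\mathcal X\to\mathcal E$ with the following properties:*

*(1) both are the identity of $\mathbf Z[\Sigma_r]$ in degree $0$;*

*(2) $TR\cdot TC=\mathrm{Id}_{\mathcal X}$;*

*(3) both preserve every cell $F_{n_{ij},w}$ and every stage $F_n$ of the filtration;*

*(4) $TR$ is a morphism of operads.*

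In [3] and [4], the maps are defined by formulas and each property is checked separately. This involves signed computations with tables, and orientations of prisms. A simplicial treatment of $TC$ and of its compatibility with the filtration is given in [8].

The closest earlier proof is that of Brumfiel and Morgan [5], and we take three ideas from it: the recursion $T=hT\delta$, the resulting uniqueness principle, and the fact that composition preserves the image of the contraction $h$. They work with an explicit contraction of $\mathcal X(r)$, which goes back to Benson ([1, p. 147], see also [7, §2]), and extend their maps equivariantly from orbit representatives. They also reconstruct the operad structure of $\mathcal X$, which we take as given. To our knowledge they do not treat the cells.

The simplification here is to replace the contraction by a triangular matching, as in discrete Morse theory [6], with one matching for each permutation. There is then no homotopy formula to verify, no sign to follow and no orbit representative to choose. Moreover, the matching stays inside the relevant cell. So assertion (3) and the next lemma follow from the same recursion that defines the maps.

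**1.4) Lemma** — *There is a map $H:\mathcal E(r)_*\to\mathcal E(r)_{*+1}$ which preserves the cells and the filtration and satisfies $TC\cdot TR=\mathrm{Id}_{\mathcal E}+H\delta+\delta H$.*

By 1.3 and 1.4, the restrictions of $TR$ and $TC$ to $F_n$ are inverse homotopy equivalences. This gives:

**1.5) Theorem** (Berger–Fresse) — *For $n=1,2,\dots,\infty$, the map $TR$ restricts to a quasi-isomorphism of operads $F_n\mathcal E\to F_n\mathcal X$.*

## §2. The matching attached to a permutation

Throughout this section we fix $w\in\Sigma_r$. Lemmas 2.2 and 2.3 concern both $\mathcal E(r)$ and $\mathcal X(r)$.

**2.1) *Based chains*** — A simplex is *based at $w$* if its first entry is $w$. Its *depth* is $1$ in that case and $0$ otherwise.

As in [4], a *caesura* of a surjection is an entry whose letter occurs again further to the right. The *head* of a surjection is the prefix which ends at the first caesura, or the whole word if there is no caesura. A surjection is *based at $w$* if its head is a prefix of $w$. Its *depth* is the length of its longest common prefix with $w$. For example, $1232$ and $1312$ are based at $123$, whereas $1323$ is not.

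A chain is based at $w$ if all its terms are. The only generator of degree $0$ based at $w$ is $w$ itself. Every generator $x$ is based at $\alpha(x)$, because the letters of a head are distinct.

**2.2) Lemma** — *There is a bijection $v\mapsto v^+$, from the generators of degree $d\ge 0$ not based at $w$ to the generators of degree $d+1$ based at $w$, such that:*

*(1) $\delta v^+=\pm v+(\text{terms of greater depth than } v)$;*

*(2) if $x$ is a generator of either operad with $\alpha(x)=w$, and $v\preceq x$, then $v^+\preceq x$.*

*Proof:* For a simplex, put $v^+=(w,v)$. Bijectivity and (1) are clear.

For a surjection $v$, let $p$ be its longest common prefix with $w$. Since $v$ is not based at $w$, the prefix $p$ contains no caesura of $v$, and $p\ne w$. Let $a$ be the letter which follows $p$ in $w$. Then $v=pq$, where
$$q \text{ contains } a, \text{ does not begin with } a, \text{ and contains no letter of } p.$$
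Put $v^+=p\,a\,q$. This is a generator with head $pa$. Conversely, a based generator of positive degree has this form, with $pa$ its head, and erasing its first caesura gives the inverse map. Erasing an entry of $p$ from $v^+$ gives zero, erasing the inserted $a$ gives $v$, and all other faces begin with $pa$. This proves (1).

For (2), let $e=\{i,j\}$, with $i$ before $j$ in $w$. We claim that in passing from $v$ to $v^+$, the value $\kappa_e$ either stays the same or changes from $(m,ji)$ to $(m+1,ij)$. For a simplex this is clear, since we put $ij$ in front of $v_e$. For a surjection, there are three cases.

- If $a\notin e$, then $v_e$ does not change.
- If $a=j$, then $i$ lies in $p$, and $v_e=(v^+)_e=ij$.
- If $a=i$, then $j$ does not lie in $p$, so we put $i$ in front of $v_e$.

This proves the claim. Now $\kappa_e(x)=(n,ij)$ for some $n$, and $(m,ji)\le(n,ij)$ forces $m<n$. Hence $(m+1,ij)\le(n,ij)$. ∎

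In degree $0$, we reserve the word *cycle* for chains whose coefficients sum to zero. Boundaries are still cycles.

**2.3) Lemma** —

*(1) A cycle based at $w$ is zero.*

*(2) Every cycle $z$ is the boundary of a unique chain $h_wz$ based at $w$. If $\alpha(x)=w$ and $z\preceq x$, then $h_wz\preceq x$.*

*Proof:* (1) This is clear in degree $0$. In positive degree, write a nonzero based chain as $\sum n_v v^+$, and choose $v$ of least depth with $n_v\neq0$. By 2.2(1), the coefficient of $v$ in the boundary is $\pm n_v\ne0$.

(2) As long as $z$ has terms which are not based at $w$, choose one of least depth, say $v$, and cancel it by subtracting a multiple of $\delta v^+$. Only deeper terms are created and depth is bounded, so the process stops. What remains is a based cycle, which is zero by (1). Thus $z$ is the boundary of a combination of the $v^+$, and this combination is unique by (1). If $z\preceq x$, then all the generators met in the process are $\preceq x$, by 2.2(2) and $\delta v^+\preceq v^+$. ∎

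**2.4) Lemma** — *If the surjections $u$ and $v$ are based at $w$ and $w'$ respectively, then $u\circ_k v$ is based at $w\circ_k w'$.*

*Proof:* Let $t$ be a term of $u\circ_k v$. If $k$ does not occur in the head of $u$, then $t$ has the same head as $u$. If $k$ occurs once in $u$ and $v=w'$, then the head of $t$ is that of $u$ with $w'$ substituted for $k$. In both cases we obtain a prefix of $w\circ_k w'$.

Otherwise, the head of $u$ begins with $pk$ for some word $p$, and either $k$ is repeated in $u$ or $v$ has a caesura. The word $t$ begins with $p\,v_1$, in the notation of 1.1, and $p$ contains no caesura of $t$. The segment $v_1$ does contain a caesura of $t$: its last entry if $k$ is repeated, and any caesura of $v=v_1$ if not. So the head of $t$ is $ps$, for a prefix $s$ of $v_1$.

Every caesura of $v$ which lies in $v_1$ is a caesura of $t$. Therefore $s$ does not extend beyond the head of $v$, and is a prefix of $w'$. Hence $ps$ is a prefix of $w\circ_k w'$. ∎

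## §3. The morphisms

**3.1) *Construction*** — The same recursion defines $T=TR$ on $\mathcal E$ and $T=TC$ on $\mathcal X$. We let $T$ be the identity in degree $0$. For a generator $x$ of positive degree, we put
$$Tx=h_{\alpha(x)}(T\delta x),$$
where $h$ is taken in the target operad. The chain $T\delta x$ is a cycle: this is clear if $x$ has degree $1$, and otherwise $\delta T\delta x=T\delta\delta x=0$ by induction. So $Tx$ is defined, it is based at $\alpha(x)$, and $\delta Tx=T\delta x$.

**3.2) *Proof of Theorem 1.3*** — Assertion (1) holds by definition. For (3), suppose that $Ty\preceq y$ in degrees below that of $x$. Since $\delta x\preceq x$, we have $T\delta x\preceq x$, and so $Tx\preceq x$ by 2.3(2).

A simplex is based at $w$ exactly when its initial permutation is $w$. Therefore $TR$ sends chains based at $w$ to chains based at $w$.

Now let $u$ be a surjection, let $x,y$ be simplices and let $\sigma$ be a permutation. Each of the following chains is based at the permutation shown, the last one by Lemma 2.4:
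$$\begin{array}{lll}
TR(TC\,u)-u &\quad\text{at}& \alpha(u),\\[2pt]
TR(\sigma x)-\sigma\,TR(x) &\quad\text{at}& \sigma\alpha(x),\\[2pt]
TR(x\circ_k y)-TR(x)\circ_k TR(y) &\quad\text{at}& \alpha(x)\circ_k\alpha(y).
\end{array}$$
As a function of $u$, of $x$ or of $x\otimes y$, each expression is a chain map which vanishes in degree $0$. If it vanishes below degree $d$, then its value on a generator of degree $d$ is a based cycle, which is zero by 2.3(1). So all three vanish identically.

The first identity is (2). Since $TR$ preserves the unit, the other two give (4). ∎

**3.3) *Proof of Lemma 1.4*** — Put $H=0$ in degree $0$. Suppose that $H$ has been defined below the degree of a simplex $x$, with $Hy\preceq y$ and with the homotopy relation. Put $z=TC(TR\,x)-x-H\delta x$. Then $z\preceq x$, and
$$\delta z=(TC\cdot TR-\mathrm{Id}-\delta H)\,\delta x=H\delta\delta x=0 .$$
By 2.3(2), the chain $Hx=h_{\alpha(x)}z$ satisfies $\delta Hx=z$ and $Hx\preceq x$. ∎

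The proofs are now complete. The last two paragraphs show that the recursion produces the formulas of Berger and Fresse when one uses their signs. In that convention, erasing the $\ell$-th caesura carries the sign $(-1)^{\ell-1}$ in $\delta u$, and composition with the empty word carries no sign.

**3.4) *Remark: $TR$ is the table reduction*** — Let $\partial_a$ denote composition with the empty permutation at the letter $a$. It commutes with $TR$ by 1.3(4). Consider a tuple $x=(w_0,x')$ of positive degree, degenerate or not, and put $a=w_0(1)$.

All terms of $TR(x)$ begin with $a$. So we can write $TR(x)=ay+az$, where the words of $y$ contain $a$ and do not begin with it, and the words of $z$ do not contain $a$. Applying $\partial_a$ gives $z=TR(\partial_ax)$. Modulo words which begin with $a$, we have $y\equiv\delta\,TR(x)=TR(\delta x)\equiv TR(x')$. Hence
$$TR(x)=a\,TR(x')+a\,TR(\partial_a x).$$
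We expand the last term repeatedly, until one letter is left, and obtain
$$TR(x)=\sum_{\ell=1}^{r}w_0(1)\cdots w_0(\ell)\ TR\big(\partial_{w_0(\ell-1)}\cdots\partial_{w_0(1)}\,x'\big).$$
Thus one writes down a prefix of $w_0$, strikes all its letters but the last from the remaining permutations, and continues with $w_1$. This is the table reduction of [4, §1.3].

**3.5) *Remark: $TC$ is the prism map*** — In $\mathcal E$ we have $h_wz=(w,z)$, so $TC(u)=(\alpha(u),TC(\delta u))$. A face of $u$ which keeps all first occurrences has the same initial permutation as $u$, and contributes only degenerate simplices. By iteration,
$$TC(u)=\sum\pm\,(\alpha(u_0),\dots,\alpha(u_d)),$$
where $u_0=u$, and $u_{i+1}$ is obtained from $u_i$ by erasing the first occurrence of a repeated letter. We need not exclude sequences in which some $u_i$ has two equal consecutive entries. Indeed, the step which erases the first of these entries does not change $\alpha$, so the simplex is degenerate.

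Such a sequence is an ordering of the caesuras of $u$ in which the occurrences of each letter are taken from left to right. These orderings index the maximal simplices of the prism $\tau_u$ of [3]. The sign is the signature of the ordering relative to the left-to-right order, which indexes the fundamental simplex. This is the definition of $TC$ in [3]. For example,
$$TC(12312)=(123,231,312)-(123,132,312).$$
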